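\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\al}{{\bm\alpha}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Correlations of random diagonal forms]{An elementary approach to correlations of random diagonal forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blomer and Li proved that the normalized values of almost every diagonal form of degree $d$ in sufficiently many variables have Poissonian $\ell$-correlation. We give a short, self-contained proof which needs nothing from number theory beyond the divisor bound. It works for $k\ge 2\ell(d+1)$ variables, whereas the original condition is quadratic in $\ell$.
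\end{abstract}

\maketitle

\section{Introduction}

Fix integers $2\le d\le k$. To each $\al\in\R_{>0}^k$ we attach a diagonal form and its normalization
\[
q_\al(\bm x)=\alpha_1x_1^d+\ldots+\alpha_kx_k^d,\qquad \Lambda_\al(\bm x)=c(\al)\,q_\al(\bm x)^{k/d}.
\]
Here $c(\al)$ is the volume of $\{\bm x\in\R_{>0}^k : q_\al(\bm x)\le 1\}$, a constant multiple of $(\alpha_1\cdots\alpha_k)^{-1/d}$. By homogeneity,
\begin{equation}\label{volume}
\vol\{\bm x\in\R_{>0}^k:\Lambda_\al(\bm x)\le T\}=T\qquad (T\ge 0).
\end{equation}
Hence the values $\Lambda_1\le\Lambda_2\le\ldots$ of $\Lambda_\al$ on $\Z_{>0}^k$, listed with multiplicity, have mean spacing one. For a bounded box $I\subseteq\R^{\ell-1}$ put
\[
\mathcal T_\ell(M;I;\al)=\frac1M\#\big\{i_1,\ldots,i_\ell\le M\text{ distinct}:(\Lambda_{i_j}-\Lambda_{i_1})_{2\le j\le \ell}\in I\big\}.
\]
The $\ell$-correlation is called \emph{Poissonian} if this tends to $\vol(I)$ as $M\to\infty$, for every $I$.

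For $d=2$ the $\Lambda_i$ are the rescaled Dirichlet eigenvalues of a rectangular box, and Poissonian statistics for generic $\al$ are predicted by Berry and Tabor \cite{BT}. Sarnak \cite{Sa} obtained the pair correlation of almost all binary quadratic forms by a second moment argument. VanderKam \cite{VdK1,VdK2,VdK3} extended this method to more variables, to higher degree and to higher correlations, averaging over general rather than diagonal forms. The pair correlation of generic diagonal forms was studied by Bourgain \cite{Bo}. Under explicit diophantine conditions, the pair correlation is known for binary quadratic forms \cite{EMM} and for ternary diagonal quadratic forms \cite{KMW}.

\medskip

Higher correlations of diagonal forms are the subject of the main theorem of Blomer and Li \cite[Theorem 1]{BL}. We give a simpler proof of that theorem, in the following stronger form.

\begin{theorem}\label{thm1}
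Let $d,\ell\ge2$ and
\begin{equation}\label{cond}
k\ge 2\ell(d+1),
\end{equation}
and put $\delta=1/(8k\ell^3)$. For every compact box $\mathcal D\subseteq\R_{>0}^k$ and every bounded box $I\subseteq\R^{\ell-1}$ we have
\begin{equation}\label{l2}
\int_{\mathcal D}\big|\mathcal T_\ell(M;I;\al)-\vol(I)\big|^2\,d\al\ll M^{-\delta}.
\end{equation}
Moreover, the sequence $(\Lambda_i)$ has Poissonian $\ell$-correlation for almost every $\al\in\R_{>0}^k$.
\end{theorem}

In \cite{BL} the conclusion is stated, for some $\delta>0$, under \eqref{cond} together with a second hypothesis $k>B(\ell,d)$, where $B(\ell,d)$ grows quadratically in $\ell$.\footnote{In the arXiv version $B(\ell,d)$ is printed as a power of $M$, where the exponent is evidently meant. Its exact value plays no role here.} The discussion following that theorem indicates that \eqref{l2} requires roughly $k>2\ell$, so that for fixed $d$ one should not expect to improve the order of growth in \eqref{cond}. We do not consider the further results of \cite{BL} on mean values and on the special cases $\ell=2,3$.

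\medskip

The proof in \cite{BL} smooths the counting function and extracts the main term by Euler--Maclaurin summation and Fourier inversion. Two kinds of matrices with $d$-th power entries remain. Those with small determinant are counted through a chain of nested minors. Those of small rank are counted with a deep uniform bound of Browning and Heath-Brown \cite{BHB} for points on hypersurfaces, and this step causes the quadratic condition. The count for small rank has since been sharpened for $d\ge3$ by Mohammadi, Ostafe and Shparlinski \cite{MOS}; see also \cite[Section 1.4]{LRT}.

We keep the second moment method and the division into these three ranges, but treat them differently.

\begin{itemize}
\item For the main term we observe that a small displacement of the lattice points can be undone by a linear substitution in $\al$ close to the identity. This compares the sum directly with an integral whose value is given by \eqref{volume}. No smoothing is needed.
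\item We write a determinant as a product of distances from points to subspaces, and sum over one point at a time. A single estimate, Lemma \ref{near}, then replaces the analysis of minors.
\item We stop at the \emph{first} linear dependence. Only one relation has to be counted, and for this the divisor bound suffices. The remaining points are absorbed by H\"older's inequality and a packing argument. This is what removes the quadratic condition.
\end{itemize}

Several ingredients are borrowed. The device of reading off a linear relation from a few columns, and imposing it on all other columns, is taken from \cite[Section 4.1]{BL}. It was combined with mean values of Weyl sums in \cite{MOS}. Exposing one row at a time, and counting points of a subspace by projecting to suitable coordinates, are standard in the theory of discrete random matrices \cite{Od,TV}. The packing argument in Lemma \ref{packing} adapts to finite sets the classical proof of Minkowski's second theorem for the Euclidean ball.

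\section{The arithmetic and geometry of $d$-th powers}

We collect three elementary counting lemmas. From now on we assume \eqref{cond} and put $\gamma=1/(2\ell)$. Implied constants may depend on $d,\ell,k,\mathcal D,I$ and, where it occurs, on an arbitrary $\varepsilon>0$. We write $|\cdot|$ for the Euclidean norm. Given a parameter $P\ge1$, we put
\[
v(\bm x)=P^{-d}(x_1^d,\ldots,x_k^d).
\]
Whenever vectors $\bm u_1,\bm u_2,\ldots\in\R^k$ are under discussion, $h_j$ denotes the distance from $\bm u_j$ to the span of $\bm u_1,\ldots,\bm u_{j-1}$. Thus $(h_1\cdots h_r)^2$ is the Gram determinant of $\bm u_1,\ldots,\bm u_r$.

\begin{lemma}\label{hua}
If at least three of $a_1,\ldots,a_s\in\Q$ are non-zero, then the equation $a_1z_1^d+\ldots+a_sz_s^d=0$ has $O_s(P^{s-3/2+\varepsilon})$ solutions in integers $1\le z_j\le P$. The implied constant is independent of the $a_j$.
\end{lemma}

\textbf{Proof.} We may assume $a_j\in\Z$. Let $f(\beta)=\sum_{1\le z\le P}e^{2\pi i\beta z^d}$. The integral $\int_0^1|f|^4$ counts solutions of $z_1^d-z_2^d=z_3^d-z_4^d$. At most $P^2$ of them have $z_3=z_4$. For fixed $z_3\ne z_4$, the difference $z_1-z_2$ divides the right hand side, and each divisor gives at most one pair $z_1,z_2$. Hence $\int_0^1|f|^4\ll P^{2+\varepsilon}$, a case of Hua's lemma \cite{Hu}. By H\"older's inequality and periodicity, the required number is
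\[
\int_0^1\prod_{j=1}^sf(a_j\beta)\,d\beta\le P^{s-3}\Big(\int_0^1|f|^4\Big)^{3/4}\ll P^{s-3/2+\varepsilon}.
\]
This proves the lemma. \qed

\begin{lemma}\label{near}
Let $1\le r<2\ell$ and $0<\theta,\lambda\le1$. Let $\bm x\in\Z_{>0}^k$, and let $\bm u_1,\ldots,\bm u_{r-1}\in P^{-d}\Z^k$ be linearly independent and of length at most $\lambda$. Writing $\bm u_r=v(\bm y)-v(\bm x)$, we have
\[
\sum_{\substack{\bm y\in\Z_{>0}^k\\ |\bm u_r|\le\lambda,\ 0<h_r\le\theta\lambda}}\frac1{P^kh_r}\ll\theta^{\gamma}\lambda^{k/d-1}.
\]
The same bound holds for the corresponding integral over $\bm y\in\R_{>0}^k$, without any integrality assumption on $\bm x,\bm u_1,\ldots,\bm u_{r-1}$.
\end{lemma}

\textbf{Proof.} Put $R=\lambda^{1/d}P$. After a dyadic decomposition of the range of $h_r$, it suffices to show that the number, respectively the volume, of the $\bm y$ in question is $O(\theta^{1+\gamma}R^k)$.

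Let $U$ be the span of $\bm u_1,\ldots,\bm u_{r-1}$. Let $J$ be a set of $r-1$ coordinates in which these vectors have a minor of largest absolute value. By Cramer's rule, $|\bm u|\ll\max_{i\in J}|u_i|$ for $\bm u\in U$. If $\bm z\in\R^k$ vanishes in the coordinates in $J$, we apply this to the point of $U$ nearest to $\bm z$ and obtain
\begin{equation}\label{cramer}
|\bm z|\ll\dist(\bm z,U).
\end{equation}
(For $r=1$ this is trivial.)

We now use twice that $|a-b|^d\le|a^d-b^d|$ for $a,b>0$. First, $|\bm u_r|\le\lambda$ implies $|y_i-x_i|\le R$ for all $i$. Secondly, if two admissible points $\bm y,\bm y'$ agree in the coordinates in $J$, then \eqref{cramer} gives $|v(\bm y)-v(\bm y')|\ll\theta\lambda$, and so $|\bm y-\bm y'|\ll\theta^{1/d}R$. The volume and the number of the admissible $\bm y$ are therefore
\[
\ll R^{r-1}(\theta^{1/d}R)^{k-r+1}\qquad\text{and}\qquad\ll(1+R)^{r-1}(1+\theta^{1/d}R)^{k-r+1},
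\]
respectively. In the discrete case, if there is any admissible $\bm y$ at all, the Gram determinant of $P^d\bm u_1,\ldots,P^d\bm u_r$ is a positive integer. Then $1\le P^{dr}h_1\cdots h_r\le\theta R^{dr}$, so that $1\le\theta^{1/(dr)}R\le R$. In both cases we arrive at the bound $O(\theta^{(k-r+1)/(dr)}R^k)$. By \eqref{cond} the exponent of $\theta$ is at least $2\ell/r\ge1+\gamma$. \qed

\medskip

The last lemma bounds the size of an arbitrary finite set in terms of its affinely independent subsets alone.

\begin{lemma}\label{packing}
Let $n\ge2$, and let $S\subseteq\R^k$ be a finite set of diameter at most $1$. Then
\[
(\#S)^n\ll_n\sum_{r=0}^{n-1}\ \sum_{\bm w_0,\ldots,\bm w_r}\ \prod_{j=1}^r|\bm w_j-\bm w_0|^{1-n},
\]
where the inner sum runs over affinely independent points of $S$ with $|\bm w_1-\bm w_0|\le\ldots\le|\bm w_r-\bm w_0|$.
\end{lemma}

\textbf{Proof.} Suppose first that every affine subspace of dimension at most $n-2$ contains less than half of $S$. Choosing one point after another, we find at least $(\#S/2)^n$ affinely independent $n$-tuples. Each of them, suitably reordered, contributes at least $1$ to the right hand side, and we are done.

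Otherwise, after discarding at most half of $S$, we may assume that its affine hull $H$ has dimension $r\le n-2$. The case $\#S\le1$ is trivial. Given $\bm w_0\in S$, choose $\bm w_1,\ldots,\bm w_r\in S$ successively, with $\bm w_j$ as close to $\bm w_0$ as possible subject to lying outside the affine hull of $\bm w_0,\ldots,\bm w_{j-1}$. The distances $\lambda_j=|\bm w_j-\bm w_0|$ are non-decreasing. Put $\Pi(\bm w_0)=\lambda_1\cdots\lambda_r$, and let $\bm e_1,\ldots,\bm e_r$ be the Gram--Schmidt orthonormalization of the vectors $\bm w_j-\bm w_0$.

We claim that each point $\bm w_0+\frac12\lambda_j\bm e_j$ lies in the Voronoi cell
\[
\{\bm z\in H:|\bm z-\bm w_0|\le|\bm z-\bm w|\text{ for all }\bm w\in S\}.
\]
Indeed, by the choice of $\bm w_j$, for every $\bm w\in S$ the vector $\bm w-\bm w_0$ is orthogonal to $\bm e_j$ or has length at least $\lambda_j$. The required inequality follows from Pythagoras' theorem in the first case and from the triangle inequality in the second.

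By convexity, the cell contains the simplex spanned by $\bm w_0$ and these $r$ points, which has volume $\Pi(\bm w_0)/(2^rr!)$. As $\bm w_0$ varies, these simplices have disjoint interiors and lie in a ball of radius $2$ in $H$. Thus $\sum_{\bm w_0\in S}\Pi(\bm w_0)\ll1$, and H\"older's inequality gives
\[
(\#S)^n\le\Big(\sum_{\bm w_0\in S}\Pi(\bm w_0)\Big)^{n-1}\sum_{\bm w_0\in S}\Pi(\bm w_0)^{1-n}\ll\sum_{\bm w_0\in S}\Pi(\bm w_0)^{1-n}.
\]
The last sum is part of the sum in the lemma. \qed

\section{Reduction to degenerate configurations}

We first replace the restriction on the indices in $\mathcal T_\ell$ by a dyadic restriction on the values. For real $M>0$ let $\mathcal N_\al(M)$ be the number of tuples $(\bm x;\bm y_1,\ldots,\bm y_{\ell-1})$ of distinct points of $\Z_{>0}^k$ with
\[
\Lambda_\al(\bm x)\le M,\qquad\big(\Lambda_\al(\bm y_j)-\Lambda_\al(\bm x)\big)_{1\le j<\ell}\in I.
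\]
Put $\mathcal N^*_\al(M)=\mathcal N_\al(M)-\mathcal N_\al(M/2)$ and $V=\frac12M\vol(I)$.

\begin{prop}\label{prop1}
Theorem \ref{thm1} follows if, for all $\mathcal D$ and $I$ and all sufficiently large $M$,
\begin{equation}\label{variance}
\int_{\mathcal D}\big(\mathcal N^*_\al(M)-V\big)^2\,d\al\ll M^{2-\delta}.
\end{equation}
\end{prop}

\textbf{Proof.} For bounded $M$ we have $\mathcal N_\al(M)\ll1$ uniformly in $\al\in\mathcal D$. Applying \eqref{variance} to $M,M/2,M/4,\ldots$ and using the triangle inequality, we obtain
\[
\big\|\mathcal N_\al(M)-M\vol(I)\big\|_{L^2(\mathcal D)}\ll M^{1-\delta/2}.
\]
The function $\Lambda_\al^{1/k}$ is the restriction of a norm, and it changes by $O(1)$ when the coordinates of its argument are rounded up. Hence \eqref{volume} gives $\#\{i:\Lambda_i\le T\}=T+O(T^{1-1/k})$ for $T\ge1$, uniformly in $\al\in\mathcal D$. For a suitable constant $C_0$ and large integers $M$ it follows that
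\[
\mathcal N_\al(M-C_0M^{1-1/k})\le M\,\mathcal T_\ell(M;I;\al)\le\mathcal N_\al(M+C_0M^{1-1/k}).
\]
Since $\delta/2<1/k$, this proves \eqref{l2}.

Next fix an integer $a>1/\delta$. The left hand side of \eqref{l2} is summable along $M_n=n^a$, so $\mathcal T_\ell(M_n;I;\al)\to\vol(I)$ for almost all $\al\in\mathcal D$. As $M\,\mathcal T_\ell(M;I;\al)$ is non-decreasing in $M$ and $M_{n+1}/M_n\to1$, the convergence holds along all $M$. We apply this to the countably many $\mathcal D$ and $I$ with rational vertices, and pass to arbitrary $I$ by monotonicity in $I$. \qed

\medskip

From now on $M$ is large. We treat the first and the second moment of $\mathcal N_\al^*(M)$ together. Let $\nu\in\{1,2\}$ and $m=\nu(\ell-1)$. A \emph{configuration of order $\nu$} is a point $X\in(\R_{>0}^k)^{\nu\ell}$, consisting of the \emph{cluster} $(\bm x_1;\bm y_1,\ldots,\bm y_{\ell-1})$ and, if $\nu=2$, a second cluster $(\bm x_2;\bm y_\ell,\ldots,\bm y_{2\ell-2})$. We write $\bm x_{b(j)}$ for the \emph{base point} of the cluster containing $\bm y_j$. We call $X$ \emph{proper} if it is integral and each cluster consists of $\ell$ distinct points. Different clusters are allowed to share points.

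Fix $0<t_0\le1/4$, small in terms of $\mathcal D$. For $|t|\le t_0$ let $\mathcal D^t\subseteq\R_{>0}^k$ and $I^t$ be the boxes obtained from $\mathcal D$ and $I$ by moving each face outwards by $t$. (For $t<0$ the boxes shrink and may be empty.) Let $E_t(X)$ be the set of $\al\in\mathcal D^t$ such that each cluster of $X$ satisfies
\begin{equation}\label{event}
\frac12-t<\frac{\Lambda_\al(\bm x_b)}M\le1+t,\qquad\big(\Lambda_\al(\bm y_j)-\Lambda_\al(\bm x_b)\big)_{b(j)=b}\in I^t,
\end{equation}
and let $\mu_t(X)=\vol E_t(X)$. Interchanging the order of summation and integration, and using \eqref{volume} for the second formula, we have
\begin{align}
\sum_{X\text{ proper}}\mu_0(X)&=\int_{\mathcal D}\mathcal N_\al^*(M)^\nu\,d\al,\label{discrete}\\
\int\mu_t(X)\,dX&=\vol(\mathcal D^t)\Big(\big(\tfrac12+2t\big)M\vol(I^t)\Big)^\nu=\vol(\mathcal D)V^\nu+O(|t|M^\nu).\label{continuous}
\end{align}
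Our task is to compare the two left hand sides.

Let $P$ be a large constant multiple of $M^{1/k}$, so that all points of $X$ lie in
\[
\mathcal B=\{\bm x\in\R_{>0}^k:|v(\bm x)|\le1/2\}\subseteq(0,P]^k
\]
whenever $E_t(X)\ne\emptyset$. The vectors
\[
\bm u_j=v(\bm y_j)-v(\bm x_{b(j)}),\qquad1\le j\le m,
\]
then have length at most $1$. With $b=b(j)$ we have the identity
\begin{equation}\label{identity}
\Lambda_\al(\bm y_j)-\Lambda_\al(\bm x_b)=\Lambda_\al(\bm x_b)\bigg(\Big(1+\frac{\al\cdot\bm u_j}{\al\cdot v(\bm x_b)}\Big)^{k/d}-1\bigg).
\end{equation}
If $\al\in E_t(X)$, the left hand side is bounded, while $\Lambda_\al(\bm x_b)\asymp M$ and $\al\cdot v(\bm x_b)\asymp1$. Hence there is a constant $K>0$ such that
\begin{equation}\label{slab}
|\al\cdot\bm u_j|\le K/M\qquad(1\le j\le m,\ \al\in E_t(X)).
\end{equation}

Put $\eta=P^{-\gamma}$, so that $P^{-1}=\eta^{2\ell}$. We call $X$ \emph{regular} if $h_j>\eta$ for all $j\le m$, and \emph{degenerate} otherwise.

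\begin{lemma}\label{transport}
There is a constant $C$ with the following property. Let $|t|\le t_0/2$, let $X$ be regular with $\mu_t(X)>0$, and let $X'$ be a configuration whose coordinates differ from those of $X$ by at most $1$. Then each cluster of $X'$ consists of distinct points, and
\[
\mu_t(X)\le(1+C\eta)\,\mu_{t+C\eta}(X').
\]
\end{lemma}

\textbf{Proof.} The vectors attached to $X'$ satisfy $\bm u_j'=\bm u_j+O(1/P)$. Let $A$ be the linear map of $\R^k$ which sends each $\bm u_j$ to $\bm u_j'$ and is the identity on the orthogonal complement of the $\bm u_j$. If $\bm z=\sum c_j\bm u_j$, then Cramer's rule and Hadamard's inequality give $|c_j|\le|\bm z|/(h_1\cdots h_m)$. Therefore
\[
\|A-\mathrm{id}\|\ll\eta^{-m}P^{-1}\le\eta.
\]
In particular $A$ is invertible and the $\bm u'_j$ are linearly independent, which gives the first assertion.

For $\al\in E_t(X)$ put $\al'=(A^\top)^{-1}\al$. Then
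\[
\al'=\al+O(\eta),\qquad\al'\cdot\bm u_j'=\al\cdot\bm u_j.
\]
On passing from $(\al,X)$ to $(\al',X')$, the quantities $\al\cdot v(\bm x_b)$ and $\Lambda_\al(\bm x_b)$ are multiplied by $1+O(\eta)$. By \eqref{identity} and \eqref{slab}, the differences in \eqref{event} change by $O(\eta)$. Thus, for large enough $C$, the map $\al\mapsto\al'$ sends $E_t(X)$ into $E_{t+C\eta}(X')$. Its determinant is $1+O(\eta)$, and the lemma follows. \qed

\medskip

It remains to deal with the degenerate configurations. Define
\[
\mathcal C_1=\int_{\substack{X\text{ of order }1\\\text{degenerate}}}\mu_0(X)\,dX,\qquad\mathcal C_2=\sum_{\substack{X\text{ of order }2\\\text{proper, degenerate}}}\mu_0(X).
\]

\begin{prop}\label{prop2}
If $\mathcal C_1\ll M^{1-\delta}$ and $\mathcal C_2\ll M^{2-\delta}$, then \eqref{variance} holds.
\end{prop}

\textbf{Proof.} Note that $\eta\ll M^{-\delta}$. For proper regular $X$ of order $2$ we apply Lemma \ref{transport} with $t=0$ and average over $X'\in X+[0,1)^{2k\ell}$. By \eqref{discrete} and \eqref{continuous},
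\[
\int_{\mathcal D}\mathcal N_\al^*(M)^2\,d\al\le(1+C\eta)\int\mu_{C\eta}(X')\,dX'+\mathcal C_2=\vol(\mathcal D)V^2+O(M^{2-\delta}).
\]
For real regular $X$ of order $1$ we apply the lemma with $t=-C\eta$, and with $X'$ obtained by rounding up all coordinates. If $\mu_{-C\eta}(X)>0$, then $X'$ is proper. Integrating over $X$ and using $\mu_{-C\eta}\le\mu_0$ on the degenerate part, we get
\[
\int_{\mathcal D}\mathcal N_\al^*(M)\,d\al\ge\frac1{1+C\eta}\Big(\int\mu_{-C\eta}(X)\,dX-\mathcal C_1\Big)=\vol(\mathcal D)V+O(M^{1-\delta}).
\]
Now \eqref{variance} follows on expanding the square. \qed

\section{Proof of Theorem \ref{thm1}}

If $\bm u_1,\ldots,\bm u_r\in\R^k$ are linearly independent, then
\begin{equation}\label{measure}
\vol\{\al\in\mathcal D:|\al\cdot\bm u_j|\le K/M\text{ for }1\le j\le r\}\ll\prod_{j=1}^r\frac1{P^kh_j}.
\end{equation}
To see this, write $\al$ in an orthonormal basis extending the Gram--Schmidt basis of the $\bm u_j$. Given the first $j-1$ coordinates, the $j$-th condition confines the $j$-th coordinate to an interval of length $2K/(Mh_j)$. The last $k-r$ coordinates are bounded, and $M\asymp P^k$.

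This already settles $\mathcal C_1$. The real configurations with some $h_j=0$ form a null set. For the others we use \eqref{slab} and \eqref{measure}, and integrate over $\bm y_{\ell-1},\ldots,\bm y_1$ in this order by Lemma \ref{near} with $\lambda=1$. We take $\theta=\eta$ at one index with $h_j\le\eta$, and $\theta=1$ at the other indices. Summing over the choice of this index and integrating over $\bm x_1\in\mathcal B$, we obtain
\begin{equation}\label{C1}
\mathcal C_1\ll M\eta^\gamma.
\end{equation}

We turn to $\mathcal C_2$. For the rest of the paper all points $\bm x,\bm y$ belong to $\mathcal B\cap\Z^k$, a set of cardinality $O(M)$. For given $\al$, call $\bm y$ a \emph{neighbour} of $\bm x$ if
\[
|\al\cdot(v(\bm y)-v(\bm x))|\le K/M,
\]
and let $Z_\al(\bm x)$ be the number of neighbours of $\bm x$. Let $\mathcal E_\al$ be the set of pairs $(\bm x_1,\bm x_2)$ which are the base points of some proper degenerate $X$ with $\al\in E_0(X)$. By \eqref{slab},
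\begin{equation}\label{C2}
\mathcal C_2\le\int_{\mathcal D}\sum_{(\bm x_1,\bm x_2)\in\mathcal E_\al}\big(Z_\al(\bm x_1)Z_\al(\bm x_2)\big)^{\ell-1}\,d\al.
\end{equation}

To bound $\#\mathcal E_\al$, we cut off each such $X$ at the first index $r\le2\ell-2$ with $h_r\le\eta$. This leaves a tuple $(\bm x_1,\bm x_2,\bm y_1,\ldots,\bm y_r)$ in which points of the same cluster are distinct, each $\bm y_j$ is a neighbour of $\bm x_{b(j)}$, and $h_1,\ldots,h_{r-1}>\eta$. Let $F_r^0(\al)$ be the number of tuples with these properties and $h_r=0$, and let $F_r^+(\al)$ be the number with $0<h_r\le\eta$. Then
\begin{equation}\label{cut}
\#\mathcal E_\al\le\sum_{r=1}^{2\ell-2}\big(F_r^0(\al)+F_r^+(\al)\big).
\end{equation}

\subsection{Deficient rank}

\begin{lemma}\label{deficient}
For $1\le r\le2\ell-2$ we have $\int_{\mathcal D}F_r^0(\al)\,d\al\ll M^2\eta$.
\end{lemma}

\textbf{Proof.} Since $\bm u_1\ne\bm0$, we may assume $r\ge2$. We regard a tuple as an $(r+2)\times k$ matrix. There is a unique relation $\rho_1\bm u_1+\ldots+\rho_r\bm u_r=\bm0$ with $\rho_j\in\Q$ and $\rho_r=1$. Putting $\sigma_b=\sum_{b(j)=b}\rho_j$, we see that every column satisfies
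\begin{equation}\label{relation}
\sum_{j=1}^r\rho_jy_{j,i}^d-\sigma_1x_{1,i}^d-\sigma_2x_{2,i}^d=0\qquad(1\le i\le k).
\end{equation}
Within each cluster the coefficients of \eqref{relation} add up to zero. If at most two coefficients were non-zero, they would therefore be $1$ and $-1$ and belong to the same cluster, and two points of that cluster would coincide. Hence at least three are non-zero.

The vectors $\bm u_1,\ldots,\bm u_{r-1}$ have a non-zero minor in some $r-1$ columns. These columns and their entries can be chosen in $O(P^{(r+2)(r-1)})$ ways, and they determine the $\rho_j$. By Lemma \ref{hua}, each further column can be chosen in $O(P^{r+1/2+\varepsilon})$ ways. The number of tuples that can occur is therefore
\[
\ll P^{(r+2)(r-1)+(r+\frac12)(k-r+1)+\varepsilon}=P^{(r+1)k-\frac12(k-3r+3)+\varepsilon}\ll P^{(r+1)k-1},
\]
because $k\ge6\ell\ge3r+6$. By \eqref{measure} for $\bm u_1,\ldots,\bm u_{r-1}$, each tuple is counted on a set of $\al$ of measure $O((P^k\eta)^{1-r})$. The total is $\ll P^{2k-1}\eta^{1-r}\ll M^2\eta$. \qed

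\subsection{Full rank}

\begin{lemma}\label{full}
For $1\le r\le2\ell-2$ we have $\int_{\mathcal D}F_r^+(\al)\,d\al\ll M^2\eta^\gamma$.
\end{lemma}

\textbf{Proof.} We apply \eqref{measure} and sum over $\bm y_r,\ldots,\bm y_1$ in this order by Lemma \ref{near} with $\lambda=1$. The sum over $\bm y_r$, where $\theta=\eta$, is $O(\eta^\gamma)$. Each of the other sums, where $\theta=1$, is $O(1)$. There are $O(M^2)$ pairs of base points. \qed

\subsection{The number of neighbours}

\begin{lemma}\label{moment}
We have $\int_{\mathcal D}\sum_{\bm x}Z_\al(\bm x)^{2\ell-1}\,d\al\ll M$.
\end{lemma}

\textbf{Proof.} For $i\in\Z$ let $S_i$ be the set of points $v(\bm x)$ with $i\le(M/K)\,\al\cdot v(\bm x)<i+1$. It has diameter at most $1$, and any two of its points come from neighbours. Moreover,
\[
\sum_{\bm x}Z_\al(\bm x)^{2\ell-1}\le\sum_i(\#S_{i-1}+\#S_i+\#S_{i+1})^{2\ell}\ll\sum_i(\#S_i)^{2\ell}.
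\]
We apply Lemma \ref{packing} with $n=2\ell$ to each $S_i$ and integrate over $\al$ by \eqref{measure}. This gives
\[
\int_{\mathcal D}\sum_{\bm x}Z_\al(\bm x)^{2\ell-1}\,d\al\ll\sum_{r=0}^{2\ell-1}\ \sum_{\bm x}\ \sum_{\bm y_1,\ldots,\bm y_r}\ \prod_{j=1}^r\frac{|\bm u_j|^{1-2\ell}}{P^kh_j},
\]
where now the vectors $\bm u_j=v(\bm y_j)-v(\bm x)$ are linearly independent and satisfy $|\bm u_1|\le\ldots\le|\bm u_r|\le1$.

Fix $\bm x,\bm y_1,\ldots,\bm y_{r-1}$. A range $\lambda/2<|\bm u_r|\le\lambda$ can only occur if all earlier $\bm u_j$ have length at most $\lambda$. By Lemma \ref{near} with $\theta=1$, the sum of the $r$-th factor over this range is $O(\lambda^{k/d-2\ell})$. Since $k>2\ell d$, the sum over $\lambda=1,\frac12,\frac14,\ldots$ is $O(1)$. We treat $\bm y_{r-1},\ldots,\bm y_1$ in the same way, and the sum over $\bm x$ gives $O(M)$. \qed

\subsection{Completion of the proof}

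By \eqref{cut} and Lemmas \ref{deficient} and \ref{full} we have $\int_{\mathcal D}\#\mathcal E_\al\,d\al\ll M^2\eta^\gamma$. By the Cauchy--Schwarz inequality and Lemma \ref{moment},
\[
\int_{\mathcal D}\sum_{\bm x_1,\bm x_2}\big(Z_\al(\bm x_1)Z_\al(\bm x_2)\big)^{\ell-\frac12}\,d\al\ll M\int_{\mathcal D}\sum_{\bm x}Z_\al(\bm x)^{2\ell-1}\,d\al\ll M^2.
\]
H\"older's inequality, applied to \eqref{C2}, now yields
\[
\mathcal C_2\ll(M^2\eta^\gamma)^{\frac1{2\ell-1}}(M^2)^{\frac{2\ell-2}{2\ell-1}}\le M^2P^{-\gamma^3}\ll M^{2-\delta},
\]
since $\delta=\gamma^3/k$. Likewise \eqref{C1} gives $\mathcal C_1\ll M^{1-\delta}$. Theorem \ref{thm1} follows from Propositions \ref{prop1} and \ref{prop2}. \qed

\end{document}
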